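# Finite arithmetic subgroups of $GL_n$ and group schemes over $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kitaoka conjectured that a finite Galois stable subgroup of $GL_n(O_K)$ is built from integer matrices and roots of unity. We prove this for $n\le 528$, and for $n\le 205377$ when $K$ is totally real or CM. In particular, positive definite forms of rank at most $205377$ acquire no new isometries over totally real rings of integers. In arbitrary dimension the conjecture is equivalent to a positive answer to Tate's question on simple finite flat group schemes over $\mathbb Z$. We answer that question for totally real group schemes killed by a prime $p\le 53$. Assuming a zero-free half-plane for Dedekind zeta functions, we also answer it for $p=23$.

## 1 Introduction.

Kitaoka's work on positive definite quadratic forms under extension of scalars led him to the following problem. Let $K$ be a finite Galois extension of $\mathbb Q$ with ring of integers $O_K$. Which finite subgroups of $GL_n(O_K)$ are mapped to themselves by $Gal(K/\mathbb Q)$? We call such subgroups *stable*. For totally real fields the expected answer is this:

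**Conjecture 1** *If $K$ is totally real, every stable subgroup of $GL_n(O_K)$ lies in $GL_n(\mathbb Z)$.*

Its consequences for quadratic forms and for arithmetic groups of compact type are discussed in [16, §4.8]. In general one must allow roots of unity. A group $G$ is of *A-type* if there is a decomposition $\mathbb Z^n=\bigoplus M_i$ such that each $g\in G$, multiplied by a root of unity $\epsilon_i(g)\in K$, maps each $M_i$ onto some $M_j$.

**Conjecture 2** *Every stable subgroup of $GL_n(O_K)$ is of A-type.*

This contains Conjecture 1. Kitaoka and Suzuki [9] proved it for nilpotent Galois groups, and M. Mazur [12] reduced it to elementary abelian $p$-groups at the cost of raising $n$. For arbitrary Galois groups it was proved for $n=2$, and for $n<43$ when $K$ is totally real or CM (see [8] and the final remark of [12]).

The problem is tied to a question of Tate: *is every simple commutative finite flat group scheme over $\mathbb Z$ isomorphic to $\mathbb Z/p$ or $\mu_p$?* Such a group scheme is killed by a prime $p$. If its order is $p$, the answer is yes by [14]. We call it *exotic* if its order is larger than $p$. Fontaine [6], Abrashkin [1] and Dembélé and Schoof [4] proved:

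**Theorem 1** *There is no exotic group scheme killed by a prime $p\le 19$.*

Under the generalized Riemann hypothesis the same holds for $p\le37$ [5]. Bartels and Malinin [2] published an argument for the whole of Conjecture 2 and noted the connection with Tate's question. Their statement would answer that question for every $p$. The later papers [4, 5] treat it as open, as we do, and we make no use of [2].

Our main result, Theorem 3, says that *a counterexample to Conjecture 2 has order divisible by a prime $p\ge 23$ with $p^2\le n$, and, if $K$ is totally real or CM, by a prime $p\geq59$ with $p^3-1\le n$.* So the conjecture holds for $n\le528$, and for $n\le205377$ in the second case. We do not prove it in all dimensions. Theorem 3 shows that this amounts to answering Tate's question for all primes. Theorem 2 gives new cases of that question.

The main tool is a lower bound for Galois orbits on a group scheme killed by $p$. Polynomials of degree at most $p-2$ cannot distinguish tame inertia from an algebraic torus. Hence they cannot distinguish a Galois orbit from an orbit of a connected algebraic group, and we count them on the latter. The torus and the analysis of weights come from Serre [18, 19]. The reduction in Section 3 follows the outline of [12].

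## 2 Group schemes killed by $p$

A *group scheme* will mean a finite flat group scheme over $\mathbb Z$. We use the same letter for its group of points over the ring $\overline{\mathbb Z}$ of algebraic integers. We write $c$ for complex conjugation, $\omega$ for the cyclotomic character modulo $p$, and $k=\overline{\mathbb F}_p$.

In this section $p\ge5$ and $E$ is a commutative group scheme killed by $p$. Let $L$ be the field generated by its points, $\Gamma=Gal(L/\mathbb Q)\subseteq GL(E)$ and $E_k=E\otimes k$. The field $L$ is unramified outside $p$. We use three known results.

**(R)** (Raynaud [17, §3.4]) For sufficiently divisible $h$, tame inertia at $p$ acts on the semisimplification of $E_k$ through $\mathbb F_{p^h}^\times$, by characters $t\mapsto t^{a_0+a_1p+\dots+a_{h-1}p^{h-1}}$ with all $a_i\in\{0,1\}$. The character with all $a_i=1$ is $\omega$.

**(F)** (Fontaine [6]) With $v(p)=1$, the different of $L$ has valuation less than $p/(p-1)$ above $p$. So the root discriminant of $L$ is less than $p^{p/(p-1)}$.

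**(KW)** (Khare and Wintenberger [7]) There is no irreducible representation of $Gal(\overline{\mathbb Q}/\mathbb Q)$ in $GL_2(k)$ that is unramified outside $p$, finite flat at $p$ and of determinant $\omega$.

**Lemma 1** *There are a connected algebraic group $H\subseteq GL(E_k)$ and a cocharacter $\mu$ of $H$ with the following properties.*

*(a) The weights of $\mu$ on $E_k$ lie in $\{0,1\}$, and the $\Gamma$-conjugates of its image generate $H$.*

*(b) $\Gamma\subseteq H$.*

*(c) For every $m$, each $\Gamma$-stable space of polynomials of degree at most $p-2$ on $E_k^m$ is $H$-stable.*

*(d) If $\chi$ is a character of $H$ with $\chi(\mu(t))=t^a$, then $\chi=\omega^a$ on $\Gamma$.*

*Proof:* Let $C$ be a complement to wild inertia in an inertia subgroup of $\Gamma$ at $p$. It is a quotient of $\mathbb F_{p^h}^\times$, and $E_k$ is a sum of eigenspaces for the characters in (R). Let $\mu_i(t)$ act on each eigenspace by $t^{a_i}$. Then $t\in\mathbb F_{p^h}^\times$ acts as $\prod_i\mu_i(t^{p^i})$.

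Complements are conjugate, so some Frobenius element normalizes $C$. It acts on $C$ by the $p$-th power and therefore permutes the $\mu_i$ cyclically. Put $\mu=\mu_0$ and define $H$ by (a). This group is closed and connected, is normalized by $\Gamma$, and contains $C$ and all the $\mu_i$.

The fixed field of $\Gamma\cap H$ is Galois over $\mathbb Q$, and its inertia groups are $p$-groups. If they were nontrivial, we would obtain a ramified cyclic extension of degree $p$ of $\mathbb Q_p^{nr}$ inside $L\mathbb Q_p^{nr}$. Its different has valuation at least $2(p-1)/p>p/(p-1)$, contrary to (F). So the fixed field is unramified, and it equals $\mathbb Q$ by Minkowski's theorem. This proves (b).

The torus $(\mu_0,\dots,\mu_{h-1})$ acts on polynomials of degree at most $p-2$ with weights $-(b_0,\dots,b_{h-1})$, where $0\le b_i\le p-2$. The integers $\sum b_ip^i$ are distinct modulo $p^h-1$. So the torus and $C$ have the same eigenspaces there, and a $C$-stable subspace is stable under $\mu$. Applying this to the conjugates of $C$ gives (c).

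In (d) we have $\chi(\mu_i(t))=t^a$ for all $i$, so $\chi=\omega^a$ on inertia. Then $\chi\omega^{-a}$ is unramified everywhere and hence trivial. □

By (c), applied to linear forms, $H$ and $\Gamma$ have the same stable subspaces in $E_k$. If $V$ is a subquotient of $E$, the image $H_V$ of $H$ in $GL(V_k)$ has properties (a)–(d) for $V$.

**Lemma 2** *(a) $|\Gamma|\ge\binom{p-2+\dim H}{\dim H}$.*

*(b) Let $\Omega$ be a $\Gamma$-stable subset spanning $E$. If $V$ is a composition factor of $E$ and $H_V$ has rank $\rho$, then $|\Omega|\ge\binom{p-2+\rho}{\rho}$.*

*Proof:* Let $x\in E^m$. The polynomials of degree at most $p-2$ that vanish on $\Gamma x$ form a $\Gamma$-stable space. By Lemma 1(c) they vanish on $Hx$. So $|\Gamma x|$ is at least the dimension of the space of functions on $Hx$ given by polynomials of degree at most $p-2$.

For (a), let $x$ be a basis of $E$. Then $Hx$ has dimension $\dim H$. Take that many coordinates which are algebraically independent on $Hx$, and count their monomials.

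For (b), choose $x\in\Omega$ such that the span $E'$ of $\Gamma x$ has $V$ as a composition factor. The orbit $Hx$ spans $E'_k$. A maximal torus of $H$ has $\rho$ linearly independent weights on the dual of $E'_k$. Let $f_1,\dots,f_\rho$ be corresponding weight vectors. They are nonzero functions on the irreducible variety $Hx$. Their monomials are therefore nonzero and have distinct weights, so they are linearly independent. □

**Lemma 3** *Suppose that $E=V$ is exotic.*

*(a) $\dim V\ge3$, the rank of $H$ is at least $3$, and $\dim H\ge9$. In particular $[L:\mathbb Q]\ge\binom{p+7}{9}$.*

*(b) Suppose also that $p\ge23$ and $c$ acts on $V$ as a scalar. Then either $H$ has rank at least $4$, or $\dim V=3$ and $\Gamma\supseteq SL_3(\mathbb F_p)$.*

*Proof:* Write $V_k=V_1\oplus\dots\oplus V_f$. The $V_j$ are pairwise non-isomorphic irreducible $\Gamma$-modules of the same dimension $r$, conjugate under the Frobenius of $k$. They are irreducible for $H$, so $H$ is reductive.

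If $r=1$, then $\Gamma$ acts on $V_1$ by a power of $\omega$, and $V$ has order $p$. So $r\ge2$, and $\mu$ is not scalar on any $V_j$. Let $d_j$ be the multiplicity of the weight $1$ of $\mu$ on $V_j$. Then $0<d_j<r$ and $\det V_j=\omega^{d_j}$. If $r=2$ then $\det V_1=\omega$, contrary to (KW). Thus $r\ge3$.

Let $S$ be a maximal torus containing $\mu$, let $\rho$ be its dimension, and let $W$ be the Weyl group. The span of $W\mu$ in $X_*(S)\otimes\mathbb Q$ is $W$-stable. It therefore belongs to a connected normal subgroup of $H$, the product of a central torus and some simple factors. That subgroup contains $\mu$, so it is $H$. Hence $W\mu$ spans $X_*(S)\otimes\mathbb Q$, and the centre of $H$ has dimension at most one. The dimension is exactly one, since $\det V_1$ is a nontrivial character.

Choose a basis from $W\mu$. In the resulting coordinates all weights of $V_k$ are vertices of the cube $\{0,1\}^\rho$. So every weight of $V_j$ is extremal. The weights of $V_j$ therefore form one $W$-orbit and have multiplicity one. A nonzero central cocharacter is constant on this orbit, so the orbit lies in an affine hyperplane. A hyperplane contains at most half of the vertices. Thus $3\le r\le2^{\rho-1}$, and $\rho\ge3$.

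The derived group has rank $\rho-1\ge2$, so $\dim H\ge9$ unless its type is $A_1\times A_1$. In that case $r=4$, and the weights of $V_1$ are $\lambda\pm\alpha\pm\beta$, where $\alpha,\beta$ are nonzero multiples of the roots of the two factors. Since $W\mu$ spans, $\mu$ vanishes on neither $\alpha$ nor $\beta$. It then takes at least three values on these weights, which is impossible. With Lemma 2(a), this proves (a).

For (b) suppose that $\rho=3$, so that $r$ is $3$ or $4$. The characters $\omega^{d_j}$ are conjugate and $\mathbb F_p$-valued, so all $d_j$ equal some $d$. Hence the characters $\det V_j$ of $H$ coincide, and all weights of $V_k$ lie in one plane. That plane contains at most four vertices, and different $V_j$ have disjoint sets of weights. So $f=1$.

Suppose that $r=4$. Four coplanar vertices of a cube form a parallelogram. The sum $\chi$ of two opposite vertices is $W$-invariant, so it is a character of $H$. Its value on $\mu$ is the integer $d/2$, which must be $1$. Therefore $\chi=\omega$ on $\Gamma$. But $c$ acts as $\pm1$, so $\chi(c)=(\pm1)^2=1$, whereas $\omega(c)=-1$.

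Thus $\dim V=3$. For $p\geq 23$ we have $|\Gamma|\ge\binom{p+7}9>3p^4$, so $\Gamma_0=\Gamma\cap SL_3(\mathbb F_p)$ has order greater than $3p^3$. If $\Gamma_0$ were reducible, Clifford's theorem would make it diagonal, of order at most $(p-1)^2$. By the classification in [3], an irreducible proper subgroup of $SL_3(\mathbb F_p)$ has order at most the largest of
$$6(p-1)^2,\qquad 3(p^2+p+1),\qquad 3p(p^2-1),\qquad 1080.$$
All four are less than $3p^3$. Hence $\Gamma_0=SL_3(\mathbb F_p)$. □

The degree in Lemma 3(a) is so large that discriminant bounds apply with almost their asymptotic constants. For $p=23$ we need a hypothesis much weaker than the generalized Riemann hypothesis:

**(Z)** Dedekind zeta functions have no zeros with $\mathrm{Re}\,s>7/8$.

The preprint [15] proves this half-plane for Hecke $L$-functions over $\mathbb Q(\sqrt{-3})$, and the preprint [10] extends the method to all number fields. We keep (Z) as a hypothesis and use it only where it is named.

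**Theorem 2** *(a) If $c$ acts as a scalar on an exotic group scheme killed by $p$, then $p\ge59$.*

*(b) Under (Z), there is no exotic group scheme killed by $23$.*

*Proof:* By Theorem 1 we may assume $p\ge23$. Lemma 3 gives $N=[L:\mathbb Q]\ge\binom{30}9=14307150$.

Suppose that the nontrivial zeros of $\zeta_L$ satisfy $|\mathrm{Re}\,s-\frac12|\le\delta$. Put
$$F(x)=\frac{e^{-ax^2}}{\cosh\delta x},\qquad a=\frac1{1280}.$$
The function $\int F(x)e^{(s-1/2)x}dx$ is bounded on this strip and has positive real part on its boundary. So its real part is nonnegative throughout the strip. In Weil's explicit formula, in the form given in [13, §2], we may therefore drop the sums over zeros and primes. This gives, for the root discriminant $rd(L)$,
$$\log rd(L)\ge\gamma+\log8\pi-\int_0^\infty\frac{1-F}{2\sinh\frac x2}\,dx+\frac{r_1}N\int_0^\infty\frac{F}{2\cosh\frac x2}\,dx-\frac4N\int_0^\infty F\cosh\tfrac x2\,dx,$$
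where $r_1$ is the number of real places and $\gamma$ is Euler's constant. We also have $F(x)\ge(1-ax^2)/\cosh\delta x$.

(a) Replacing the group scheme by its Cartier dual if necessary, we may assume that $L$ is totally real. Take $\delta=1/2$. The first integral is at most $\log2+7\zeta(3)a/2$. The second is at least $1-\pi^2a/3$. The third equals $\frac12\sqrt{\pi/a}$. Hence
$$\log rd(L)\ge\gamma+\log4\pi+1-7.5a-127/N>4.10.$$
For $p\le53$, (F) gives $\log rd(L)<\frac{53}{52}\log53<4.05$. So $p\ge 59$.

(b) Take $\delta=3/8$ and drop the second integral. The substitution $y=\cosh(x/8)$ and partial fractions give
$$\begin{aligned}\int_0^\infty\frac{1-1/\cosh\delta x}{2\sinh\frac x2}\,dx&=\int_1^\infty\frac{(2y+1)^2\,dy}{y^2(y+1)(4y^2-3)(2y^2-1)}\\&=\frac13-2\log2+\frac{16}{3\sqrt3}\log(2+\sqrt3)-2\sqrt2\log(1+\sqrt2)<0.5094.\end{aligned}$$
The rest of the first integral is at most $4a\sum_{j\ge0}(j+\frac78)^{-3}<7a<0.0055$. Since $\cosh\frac x2\le e^{x/8}\cosh\delta x$, the last term has absolute value at most $4\sqrt{\pi/a}\,e^{5}/N<0.0027$. Therefore
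$$\log rd(L)>3.8013-0.5094-0.0055-0.0027>3.283.$$
But (F) gives $\log rd(L)<\frac{23}{22}\log23<3.279$. □

## 3 Reduction

The Zariski closure in $GL_{n,\mathbb Z}$ of a stable group $G$ is a group scheme whose group of points is $G$. Its coordinate ring is the $\mathbb Z$-algebra of functions on $G$ generated by the matrix entries and $\det^{-1}$.

For any group scheme $X$, the Galois stable subgroups correspond to the closed flat subgroup schemes. Quotients by normal ones are again group schemes. From now on all subgroups of group schemes are understood to be Galois stable, apart from the groups $X(\beta)$ defined below. A group scheme of $p$-power order has a composition series whose factors are $\mathbb Z/p$, $\mu_p$ or exotic. As Galois modules these factors do not depend on the series.

For a prime $\beta$ of $\overline{\mathbb Z}$ above $p$, let $X(\beta)$ be the group of points of $X$ that reduce to the identity at $\beta$. It is the group of points of the identity component at $\beta$, and it is a normal $p$-subgroup. Its formation commutes with passing to subgroups and quotients.

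Let $X_p$ be the subgroup generated by the $X(\beta)$ with $\beta$ above $p$. It is a Galois stable normal $p$-subgroup. The quotient $X/\prod_pX_p$ is étale over $\mathbb Z$, hence constant. We often use the following remark:

$(*)$ *If $X=X_p$, every homomorphism over $\overline{\mathbb Z}$ from $X$ to a constant group scheme is trivial.*

The next lemma is well known (see [11, Chapter I]).

**Lemma 4** *An extension $0\to\mathbb Z/p\to Y\to\mu_p\to0$, with $Y$ commutative and killed by $p$, splits.*

*Proof:* Over $\mathbb Z_p$ the identity component splits the sequence. So the points of $Y$ generate an extension of $\mathbb Q(\zeta_p)$ of degree $1$ or $p$ that is unramified at all finite primes. The group $Gal(\mathbb Q(\zeta_p)/\mathbb Q)$ acts on its Galois group by $\omega^{-1}$.

This extension is trivial. For $p\le3$ this is Minkowski's bound, and for $p\ge5$ it is Herbrand's theorem, since $B_2=1/6$. It follows that $Y(\beta)$ is Galois stable. Its closure maps isomorphically onto $\mu_p$. □

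**Lemma 5** *Let $P$ be a group scheme of $p$-power order with $P=P_p$ and no exotic composition factor. Then $P$ is diagonalizable.*

*Proof:* Let $\overline P$ be the Frattini quotient of $P$. By Lemma 4 it has a composition series in which all factors $\mu_p$ lie below all factors $\mathbb Z/p$. By $(*)$ there is no factor $\mathbb Z/p$. So $\overline P(\beta)=\overline P$, and hence $P(\beta)=P$. All subquotients of $P$ are now connected at $p$, so all composition factors are $\mu_p$.

We finish by induction on the order. Choose a normal subgroup $M$ with $P/M\cong\mu_p$. It is diagonalizable, so its automorphism scheme is constant. By $(*)$ it is central. The group of points of $P/M$ is cyclic, so $P$ is commutative. Its Cartier dual is étale over $\mathbb Z$, hence constant. □

The following is a variant of Lemma 7 of [12].

**Lemma 6** *Let $A$ be a matrix over $O_K$ whose entries generate the unit ideal. Suppose that each conjugate of $A$ is $A$ times a root of unity. Then $A$ is an integer matrix times a root of unity in $K$.*

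*Proof:* The ratios of the entries are rational. So $A=aQ$, where $Q$ is an integer matrix with coprime entries and $a\in K$. Then $a$ is a unit, and some power of it is rational. That power is $\pm1$. □

**Proposition 1** *If $G\subseteq GL_n(O_K)$ is stable and no $G_p$ has an exotic composition factor, then $G$ is of A-type.*

*Proof:* By Lemma 5 the $G_p$ are diagonalizable, and they commute with each other. Let $\mathbb Z^n=\bigoplus M_i$ be the weight decomposition for their product $M$. An element $g\in G$ normalizes $M$, so it permutes the modules $M_i\otimes O_K$.

Since $G/M$ is constant, $g^{-1}\sigma(g)\in M$ for all $\sigma\in Gal(K/\mathbb Q)$. So Lemma 6 applies to each invertible block $M_i\otimes O_K\to M_j\otimes O_K$ of $g$. The resulting integer matrix has unit determinant, so it maps $M_i$ onto $M_j$. □

It remains to see how large $n$ must be if an exotic factor occurs.

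**Proposition 2** *Let $p\ge23$, and let $P\subseteq GL_n(O_K)$ be a stable $p$-group with an exotic composition factor. Then $n\ge p^2$. If $K$ is totally real or CM, then $n\ge p^3-1$.*

*Proof:* Fix $K$. Choose such a group with $n$ minimal, and then with minimal order. No proper subgroup has an exotic factor. Hence $P=P_p$, and there is a normal subgroup $N$ such that $V=P/N$ is exotic. If $K$ is totally real or CM, then $c$ is central in $Gal(K/\mathbb Q)$ and acts on $V$ as a scalar.

The subgroup $M=N_p$ is normal in $P$. It is diagonalizable by Lemma 5, and $N/M$ is constant. By $(*)$, conjugation by $P$ is trivial on both $M$ and $N/M$. For a point $y$ of $P/M$, the map $x\mapsto[x,y]$ is therefore a homomorphism from $P/M$ to $N/M$. It is trivial by $(*)$. Thus $M$ is central and $P/M$ is commutative.

The group $P$ preserves each weight lattice of $M$ after extension of scalars to $O_K$. Its image on one of them has an exotic factor. By the minimality of $n$ there is only one weight, so $M$ consists of scalar matrices. There are two cases.

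*case 1:* $P$ is not commutative.

Let $Z$ be its centre. Commutators give a nondegenerate, Galois equivariant, alternating pairing on $P/Z$ with values in roots of unity. Since $M\subseteq Z\ne P$, the composition factors of $P/Z$ are $V$, occurring once, and possibly some trivial modules. By self-duality a trivial factor would produce a factor with character $\omega$. So there is none, and $P/Z\cong V$.

Thus $\dim V$ is even, and it is at least $4$ by Lemma 3. Representatives of the cosets of $Z$ are eigenvectors for conjugation by $P$, with distinct characters. They are therefore linearly independent matrices, and $n^2\ge|V|\ge p^4$.

If $c$ acted on $V$ as a scalar, it would fix the values of the pairing. But $c$ inverts those values. So this case does not arise when $K$ is totally real or CM.

*case 2:* $P$ is commutative.

Let $X=P^\vee$ be its Cartier dual, and let $\Omega\subseteq X$ be the set of characters occurring in $\overline{\mathbb Q}^n$. This set is Galois stable, generates $X$, and has at most $n$ elements.

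Each $p^iX/p^{i+1}X$ is a quotient of $E=X/pX$. So the exotic group scheme $V^\vee$ is a composition factor of $E$. Let $\rho$ be the rank of $H_{V^\vee}$. Lemmas 2 and 3 give
$$n\ge\binom{p-2+\rho}{\rho}\ge\binom{p+1}3\ge p^2.$$

Now let $K$ be totally real or CM. If $\rho\ge4$, then $n\ge\binom{p+2}4\ge p^3-1$, since $p\ge23$. Otherwise Lemma 3(b) shows that $V^\vee=\mathbb F_p^3$ and that its Galois group contains $SL_3(\mathbb F_p)$.

Let $\Delta$ be the commutator subgroup of $Gal(\overline{\mathbb Q}/\mathbb Q)$. Its image on $V^\vee$ is $SL_3(\mathbb F_p)$. By Proposition 1 the group $N$ is of A-type, so $\Delta$ acts trivially on $N^\vee=X/V^\vee$. Some $x\in\Omega$ is moved by $\Delta$. On the coset $x+V^\vee$, the group $\Delta$ induces a group $\Delta'$ of affine maps whose linear parts make up $SL_3(\mathbb F_p)$.

If $\Delta'$ contains a nonzero translation, it contains all translations, and $|\Delta x|=p^3$. Otherwise $\Delta'\cong SL_3(\mathbb F_p)$, and we claim that it has a fixed point.

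The diagonal subgroup of order $4$ has a fixed point $o$, by averaging. Each of its three involutions has a line through $o$ as its fixed set. The corresponding block $SL_2(\mathbb F_p)$ commutes with the involution and acts on this line by translations. This block is perfect, so it fixes $o$. The three blocks generate $SL_3(\mathbb F_p)$, which proves the claim.

Since $x\ne o$, we get $|\Delta x|=p^3-1$. In both situations $n\ge p^3-1$. □

Putting these results together, we obtain our main theorem.

**Theorem 3** *Let $G\subseteq GL_n(O_K)$ be stable.*

*(a) If the order of $G$ has no prime divisor $p\ge23$ with $p^2\le n$, then $G$ is of A-type. In particular, Conjecture 2 holds for $n\le528$. Under (Z) it holds for $n\le840$.*

*(b) Let $K$ be totally real or CM. If the order of $G$ has no prime divisor $p\ge59$ with $p^3-1\le n$, then $G$ is of A-type. In particular, Conjecture 1 holds for $n\le205377$.*

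*(c) Conjecture 2 holds for all stable $p$-groups if and only if there is no exotic group scheme killed by $p$. It holds in general if and only if this is so for every $p$.*

*Proof:* If $G$ is not of A-type, then some $G_p$ has an exotic factor, by Proposition 1. Theorem 1, Theorem 2 and Proposition 2 now give (a) and (b), and the "if" parts of (c).

Conversely, let $V$ be exotic, with coordinate ring $R$. Translation on $R/\mathbb Z$ realizes $V$ as a stable subgroup of $GL_{|V|-1}$ over the integers of its field of points. That field is not abelian, because $r\geq 3$ in the proof of Lemma 3. A group of A-type has its entries in an abelian field, so this is a counterexample. □

We record the two applications that motivated the conjectures.

**Corollary 1** *Let $\mathcal H\subseteq GL_n$ be an algebraic group over $\mathbb Q$ with $\mathcal H(\mathbb R)$ compact, where $n$ is arbitrary. Suppose that $\mathcal H$ has a faithful representation over $\mathbb Q$ of dimension at most $205377$. Then $\mathcal H(O_K)=\mathcal H(\mathbb Z)$ for every totally real field $K$.*

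*Proof:* We may assume that $K$ is Galois. The group $G=\mathcal H(O_K)$ is finite and stable. The $\mathbb Z$-dual of the coordinate ring of its closure is an order that acts on the given representation. Choose a lattice preserved by this order. In a basis of that lattice, $G$ becomes a stable group of dimension at most $205377$. By Theorem 3(b) its elements are rational. □

**Corollary 2** *Let $\Lambda,\Lambda'$ be positive definite $\mathbb Z$-lattices of rank at most $205377$, and let $K$ be totally real. Every isometry $f:\Lambda\otimes O_K\to\Lambda'\otimes O_K$ maps $\Lambda$ onto $\Lambda'$.*

*Proof:* Again let $K$ be Galois. By Corollary 1, the map $\sigma\mapsto f^{-1}\sigma(f)$ takes values in $\mathrm{Aut}(\Lambda)$, so it is a homomorphism. An element of an inertia group above $p$ maps to a matrix congruent to $1$ modulo $p$. By Minkowski's lemma this matrix is $1$ when $p$ is odd.

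The inertia groups generate $Gal(K/\mathbb Q)$. So the image consists of matrices $g\equiv1\pmod 2$ of finite order. These satisfy $g^2=1$ and therefore commute. The projectors $(1\pm g)/2$ are integral, and they split $\Lambda$ into summands on each of which $\sigma(f)=\pm f$. By Lemma 6, $f$ is an integer matrix. Its determinant is a unit. □

**Remark.** Neither bound in Proposition 2 can be raised without excluding further group schemes. The proof of Theorem 3(c) turns a totally real exotic group scheme of order $p^3$ into a counterexample to Conjecture 1 in dimension $p^3-1$.

For the other bound, let $p$ be odd and let $V$ be exotic of order $p^{2g}$, with a perfect alternating pairing $e:V\times V\to\mu_p$. Let $\mathcal A$ be the $\mathbb Z$-dual of its coordinate ring, and write $u_x$ for evaluation at a point $x$. Give $\mathcal A$ the product $u_xu_y=e(x,y)^{1/2}u_{x+y}$.

Conjugation by $u_x$ is multiplication by the function $e(x,\cdot)$. Since $e$ is perfect, the image of $\mathcal A\otimes\mathcal A^{op}$ in $\mathrm{End}(\mathcal A)$ contains all multiplications by functions. It then contains all translations as well, and these two kinds of operators generate $\mathrm{End}(\mathcal A)$. So $\mathcal A$ is an Azumaya algebra over $\mathbb Z$, and hence $\mathcal A\cong M_{p^g}(\mathbb Z)$. The elements $\zeta u_x$ with $\zeta^p=1$ form a counterexample to Conjecture 2 in dimension $p^g$.

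Thus Conjecture 2 in dimension $p$ already contains (KW) for representations over $\mathbb F_p$, and in dimension $p^2$ it contains the analogous statement for $GSp_4$.
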